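\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Ay}{\mathfrak A}
\newcommand{\D}{\mathcal D}
\newcommand{\by}{\mathfrak b}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Yo}{Y^{\mathrm{orb}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Km}{Km}

\begin{document}
\title{\bf The Fujiki fourfolds of admissible groups, classified by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
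Menet listed the irreducible symplectic orbifolds that arise from the square of a K3 surface and an admissible symplectic group. His proof uses computer programs, both to find the actions and to count the singular points. We give a short proof that can be checked by hand. It recovers every number in his table and shows that the statement needs two corrections: an orbifold with $b_2=10$ is missing, and three of the listed orbifolds are not K\"ahler.
\end{abstract}

\section{Introduction}
\subsection{Motivation and main result}
Finite quotients supply many of the known irreducible symplectic orbifolds. We consider the following construction, due to Fujiki \cite{Fu} and extended by Menet \cite{Me}. Let $S$ be a projective K3 surface, $G\neq1$ a finite group of symplectic automorphisms, and $\theta\in\Aut(G)$ an involution, possibly the identity. Let $G$ act on $S^2$ by $g(x,y)=(gx,\theta(g)y)$, let $s_0$ exchange the factors, and put
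\[
\Gamma=G\rtimes\langle s_0\rangle,\qquad X=S^2/\Gamma .
\]
A \emph{terminalization} of $X$ is a proper crepant bimeromorphic model with $\Q$-factorial terminal singularities. The \emph{Fujiki variety} $S(G)^{[2]}_\theta$ is a K\"ahler terminalization.

The group $G$ is \emph{admissible} if its non-trivial stabilizers on $S$ are cyclic of order $2$, $3$, $4$ or $6$. The involution $\theta$ is \emph{valid} if the elements that it inverts generate $G$. A Fujiki variety is an \emph{irreducible symplectic orbifold} when it has quotient singularities and simply connected smooth locus.

\begin{thm}\label{main}
Let $G$ be admissible and $Y=S(G)^{[2]}_\theta$. The smooth locus of $Y$ is simply connected if and only if $\theta$ is valid. In that case $Y$ is deformation equivalent to $S^{[2]}$ (when $G=C_2^4$) or to a variety of Table~\ref{result}. Every row occurs and describes a single deformation class.
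\begin{itemize}
\item[(i)] In the $30$ rows without a star, $Y$ is an irreducible symplectic orbifold with the stated second Betti number and singularities.
\item[(ii)] In the $3$ starred rows, the stated data are those of a non-K\"ahler orbifold terminalization of $X$. The variety $Y$ has the same second Betti number, but is not an orbifold.
\end{itemize}
\end{thm}

\begin{table}[ht]
\centering\footnotesize
\setlength{\arraycolsep}{3pt}
$\begin{array}[t]{|l|c|l|}\hline
G&b_2&\text{singularities}\\\hline
C_2&16&a_2=28\\
C_3&11&a_3=15\\
C_2^2&14&a_2=36\\
C_4&10&a_2=10,\ a_4=6\\
C_6&8&a_2=9,\ a_3=6,\ a_6=1\\
C_2\times C_4&10&a_2=12,\ a_4=4\\
C_3^2&7&a_3=12\\
C_2\times C_6&8&a_2=12,\ a_3=3\\
C_4^2&8&a_2=6\\
\Sy_3&10&a_2=28,\ a_3=12\\
\D_4&11&a_2=36,\ a_4=3\\
\D_6&10&a_2=28,\ a_3=10\\
\Sy_4&8&a_2=24,\ a_3=12,\ a_4=3\\
C_2\times\Sy_4&10&a_2=28,\ a_3=10\\
\Ay_{3,3},\ \id&8&a_2=28,\ a_3=12\\
\Sy_3^2&8&a_2=20,\ a_3=15\\
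\Sy_3\wr C_2&7&a_2=20,\ a_3=12,\ a_4=3\\\hline
\end{array}\
\begin{array}[t]{|l|c|l|}\hline
G&b_2&\text{singularities}\\\hline
C_3^2\rtimes C_4&6&a_2=10,\ a_3=14,\ a_4=6\\
\Ay_{3,3},\ \theta_1&8&a_2=28,\ a_3=20\\
C_3\times\Sy_3&6&a_2=9,\ a_3=10,\ a_6=1\\
\Ay_4&7&a_2=12,\ a_3=15,\ a_4=4\\
C_2\times\Ay_4&6&a_2=13,\ a_3=6,\ a_4=4,\ a_6=1\\
C_2^2\times\Ay_4&7&a_2=12,\ a_3=3,\ a_4=4\\
C_3\times\Ay_4\ (*)&5&a_2=3,\ a_3=9,\ a_4=3,\ \by_6=1\\
\Ay_4^2\ (*)&4&a_2=4,\ a_3=6,\ a_4=4,\ \by_6=2\\
C_2^2\rtimes\Ay_4&6&a_2=14,\ a_3=15,\ a_4=6\\
C_4^2\rtimes C_3\ (*)&5&a_2=10,\ a_3=15,\ a_4=1,\ a_8=2,\ \by_4=1\\
C_2^2\rtimes C_4&10&a_2=10,\ a_4=6\\
C_2^2\wr C_2,\ \theta_1&11&a_2=36,\ a_4=3\\
C_2\times\D_4,\ \theta_1\ (\dagger)&10&a_2=50,\ \by_4=2\\
C_2^3\rtimes C_4&8&a_2=17,\ a_4=6,\ \by_4=1\\
C_2^4\rtimes\Sy_3,\ \theta_1&6&a_2=19,\ a_3=12,\ a_4=6,\ \by_4=1\\
C_2^4\rtimes C_6&5&a_2=16,\ a_3=6,\ a_4=4,\ a_6=1,\ \by_4=1\\\hline
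\end{array}$
\caption{The classification. The involution is named only when $G$ has two classes of valid involutions, $\id$ and $\theta_1$ (Proposition~\ref{class}).}\label{result}
\end{table}

The rows other than $(\dagger)$ form the table of \cite[Theorem 1.12]{Me}. That theorem does not hold exactly as stated, and Theorem~\ref{main} corrects it in two places.

First, the row $(\dagger)$ is absent from \cite{Me}. Write $\D_4\times C_2=\langle x,y\rangle\times\langle c\rangle$ with $x^2=y^2=1$. The automorphism fixing $x,y$ and sending $c$ to $c(xy)^2$ inverts the generators $x,y,xyc$. It is therefore valid, and it gives this row.

Second, \cite[Section 4.2]{Me} transfers singularities from the orbifold model to the K\"ahler model by means of \cite[Corollary 25]{Na4}. This requires $\Q$-factoriality over small neighbourhoods of points of $X$, which fails in the starred rows. Their true singularities are given in Remark~\ref{true}.

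Our proof rests on one observation. A subgroup $H\subset\Gamma$ not contained in $G$ has the same fixed locus on $S^2$ as $H\cap G$ has on $S$. Double counting then gives four linear formulas for the singularities, which replace the case analysis of \cite[Section 4]{Me} and its implementation. The valid involutions are found by linear algebra in an abelian normal subgroup of $G$, which replaces the computer searches of the appendices of \cite{Me}. We use no result of \cite{Me}. Like that paper, we take the classification of symplectic actions on K3 surfaces as given.

\subsection{Previous related works}
Fujiki \cite{Fu} studied the abelian groups. The local models of Lemma~\ref{local} are his, and he noticed that gluing them may destroy the K\"ahler property. He also introduced the isogeny of Lemma~\ref{kummer} for $C_2^4$, and Menet applied it to four more groups \cite[Section 5.2]{Me}. Proposition~\ref{top} is due to Menet; see also Bertini, Grossi, Mauri and Mazzon \cite{BGMM}, who give a criterion for comparing local and global terminalizations. Our change of reflection is a case of the equivalence in \cite[Section 3.6]{Me}. Double counting of fixed points is classical for K3 surfaces \cite{Ni,Xi}. The non-quotient singularities in the starred rows are those studied in \cite{BBFJLS}.

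\subsection{Organization of the paper}
Section~\ref{rem} states the results that we quote. Section~\ref{sing} expresses the invariants in terms of the group $\Gamma$. Section~\ref{valid} determines the valid involutions, and Section~\ref{ex} evaluates the formulas.

\subsection{Notation}
Groups are named as in \cite{Me}. In particular $\D_n$ has order $2n$, and the other non-abelian groups are described in Section~\ref{valid}.

Let $\xi_k=e^{2\pi i/k}$. For $k\leq6$, the number $a_k$ counts the points $\C^4/\langle\diag(\xi_k,\xi_k^{-1},\xi_k,\xi_k^{-1})\rangle$, and $a_8$ counts the points $\C^4/\langle\diag(\xi_8,\xi_8^{-1},\xi_8^3,\xi_8^{-3})\rangle$. The number $\by_k$ counts the quotients of $\C^2\oplus\C^2$ by the binary dihedral group of order $2k$, acting diagonally.

Elements of $G$ are \emph{even} and the other elements of $\Gamma$ are \emph{odd}. A \emph{reflection} is an odd element $\sigma$ of order $2$, and $G^\sigma$ is its centralizer in $G$. The element $s_0g$ is a reflection exactly when $\theta(g)=g^{-1}$, and then $(s_0g)(s_0h)=g^{-1}h$. Hence $\theta$ is valid if and only if the reflections generate $\Gamma$.

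\section{Reminders}\label{rem}
\subsection{Symplectic actions on K3 surfaces}
For $G$ admissible, let $s_k(G)$ be the number of $A_{k-1}$ points of $S/G$, and let $s(G)=(s_2,s_3,s_4,s_6)$.
\begin{itemize}
\item[(K1)] A symplectic automorphism of order $k=2,3,4,6$ has $f_k=8,6,4,2$ fixed points. No finite abelian symplectic group properly contains $C_3^2$ or $C_4^2$ \cite{Ni}.
\item[(K2)] There are $34$ admissible groups: $C_2^3$, $C_2^4$ and those of Table~\ref{result}. The vector $s(G)$ depends only on the abstract group. It is reproduced in Table~\ref{data}, and $s(C_2^3)=(14,0,0,0)$. The rank of $H^2(S,\Z)^G$ is $22-\sum(k-1)s_k$. See \cite[Table 2]{Xi}.
\item[(K3)] Two symplectic actions of a finite group are deformation equivalent if their lattices $H^2$ are equivariantly isometric (\cite[\S4]{Ni}, \cite[\S3]{Wh}). For an abelian group such an isometry always exists \cite[Theorem 4.7]{Ni}. For an admissible group it exists after twisting one of the actions by an automorphism of the group \cite[Main Theorem]{Ha}.
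\end{itemize}

\subsection{Terminalizations}
A K\"ahler terminalization of $X$ is primitive symplectic, because $H^1(S^2,\mathcal O)=0$ and $H^{2,0}(S^2)^\Gamma$ is spanned by a symplectic form.
\begin{itemize}
\item[(T1)] A symplectic fourfold is terminal if and only if its singularities are isolated \cite{Na1}.
\item[(T2)] A K\"ahler terminalization of a projective variety is projective \cite{Na2}. Two birational projective primitive symplectic varieties with $\Q$-factorial terminal singularities are locally trivial deformations of each other \cite[Theorem 6.16]{BL}. In particular they have the same singularities.
\item[(T3)] For $k\geq4$, let $\D_k$ act on $\C^4$ by two copies of its reflection representation. The blow-up of $\C^4/\D_k$ along its singular locus is normal and crepant. It has exactly one singular point, denoted $\mathcal Y(k)$, whose local fundamental group is trivial \cite{BBFJLS}. Thus $\mathcal Y(k)$ is not a quotient singularity.
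\end{itemize}

\section{Computing the singularities}\label{sing}
In this section $G$ is admissible and $\theta$ is any involution.

\subsection{Fixed points}
Let $\pi:S^2\to S$ be the first projection, which is $G$-equivariant. For every odd $\tau$, the map
\begin{equation}\label{coord}
p\longmapsto(\pi(p),\pi(\tau p))
\end{equation}
is an automorphism of $S^2$.

\begin{lem}\label{fix}
If a subgroup $H\subset\Gamma$ contains an odd element, then $\pi$ maps $\Fix_{S^2}(H)$ bijectively onto $\Fix_S(H\cap G)$.
\end{lem}
\begin{proof}
Use the coordinates \eqref{coord} for an odd $\tau\in H$. A fixed point of $H$ has coordinates $(x,x)$ with $x$ fixed by $H\cap G$. Conversely, let $p$ have such coordinates. Every $h\in H$ is of the form $g$ or $g\tau$ with $g\in H\cap G$, so $\pi(hp)=x$. Applying this to $h$ and $\tau h$ shows that $hp$ also has coordinates $(x,x)$. Hence $hp=p$.
\end{proof}

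So a reflection fixes a copy of $S$, and any other non-trivial element fixes finitely many points. Let $\sigma_1,\dots,\sigma_r$ represent the conjugacy classes of reflections, and let $\Sigma_i\subset X$ be the image of $\Fix(\sigma_i)$.

Call $p\in S^2$ \emph{special} if $G_p\neq1$. There are finitely many special points. Away from their images, $X$ has transversal $A_1$ singularities along the disjoint surfaces $\Sigma_i$ and is smooth elsewhere. At a special point, $G_p\simeq C_k$ with $k\in\{2,3,4,6\}$.

The only automorphisms of these $C_k$ are $\pm1$. Hence a subgroup $H\not\subset G$ with $H\cap G\simeq C_k$ has one of the following \emph{types}:
\[
\begin{array}{ll}
N_k:\ \text{dihedral}\ (k=2,3,4,6),& M_k:\ C_k\times C_2\ (k=3,4,6),\\
Z_k:\ \text{cyclic of order }2k\ (k=2,4,6),\quad& B_k:\ \text{binary dihedral}\ (k=4,6).
\end{array}
\]
If $\Gamma_p=G_p\simeq C_k$, then $p$ gives a point of type $a_k$. Otherwise the odd elements of $\Gamma_p$ exchange the tangent planes of the two factors. The tangent representation is then induced from the representation $\diag(\xi_k,\xi_k^{-1})$ of $C_k$, so it depends only on the type. In particular $Z_2$, $Z_4$ and $B_k$ give isolated points of type $a_4$, $a_8$ and $\by_k$.

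\subsection{Local terminalizations}
Let $\Sigma$ be a union of surfaces along which a normal fourfold has generically $A_1$ singularities. An \emph{extraction} of $\Sigma$ is a proper bimeromorphic morphism $f$ from a normal space with two properties. Its exceptional divisors are those of the blow-up at the general points of $\Sigma$, and their sum $E$ is $\Q$-Cartier with $-E$ relatively ample.

An extraction is crepant. It is unique, being $\operatorname{Proj}\bigoplus_m f_*\mathcal O(-mE)$, so local extractions glue.

\begin{lem}[{cf.\ \cite[\S7]{Fu}}]\label{local}
Let $H$ have type $M_k$ or $N_k$. The singular locus of $\C^4/H$ has one component if $k=3$, and two otherwise. They can be extracted successively, in either order. The result has the following singularities:
\[
\begin{array}{c|c|c|c|c}
N_2,\ N_3,\ N_4&N_6&M_3&M_4&M_6\\\hline
\text{none}&a_2=1&a_3=2&a_2=4&a_3=4
\end{array}
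\]
Extracting the whole singular locus at once gives the same result, except for $N_4$ and $N_6$, where it gives the blow-up of \textup{(T3)}.
\end{lem}
\begin{proof}
The components correspond to the classes of reflections in $H$. Let $A$ be the minimal resolution of $\C^2/\pm1$.

For $N_2$ the result is $A\times A$. For $M_k$, first divide by the reflections and then resolve. This gives $(\C^2\times A)/C_3$, $(A\times A)/C_2$ and $(A\times A)/C_3$ for $k=3,4,6$. The residual group fixes one point of $\C^2$ and two points of $A$, which gives the stated numbers.

For $N_3$ take the Hilbert scheme $\mathcal H$ of three points of $\C^2$ with barycentre $0$. It is smooth and projective over $\C^4/\Sy_3$, with a single exceptional divisor.

For $k=4,6$, the rotation through $\pi/k$ normalizes $\D_k$ and exchanges the two components, so it suffices to treat one order. For $N_4$ take $(A\times A)/\Sy_2$ and then blow up the diagonal. For $N_6=\Sy_3\times\{\pm1\}$ take $\mathcal H/\pm1$. A subscheme of length three invariant under $-1$ is either defined by $\mathfrak m_0^2$, or cut out by $t^3=ct$ on a line through $0$. So $-1$ fixes one isolated point and one smooth surface in $\mathcal H$. Blowing up the surface leaves one point of type $a_2$.

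Finally, the blow-up of (T3) is crepant, so it has the same two exceptional divisors. Their sum is its tautological anti-ample divisor.
\end{proof}

\subsection{Global terminalizations}
Call $\Gamma$ \emph{separated} if no two conjugate reflections have a product of order $4$ or $6$.

\begin{prop}\label{global}
The successive extractions of Lemma~\ref{local} glue to an orbifold terminalization $\Yo$ of $X$.
\begin{itemize}
\item[(a)] If $\Gamma$ is separated, then $\Yo$ can be chosen projective.
\item[(b)] If $r=1$, the extraction of $\Sigma_1$ is a projective terminalization. Over a point of type $N_4$ or $N_6$ its only singularity is $\mathcal Y(4)$ or $\mathcal Y(6)$. Elsewhere it agrees with $\Yo$.
\end{itemize}
In both cases a deformation of $(S,G)$ induces a locally trivial deformation of this projective terminalization.
\end{prop}
\begin{proof}
Away from the special points all the local models are the blow-up of $\bigcup\Sigma_i$, so they glue. The result is terminal by (T1).

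(a) Extract $\Sigma_1,\dots,\Sigma_r$ in turn. At a point of type $N_4$ or $N_6$, the two branches lie on different $\Sigma_i$ by hypothesis. So these extractions exist and produce the orbifold models of Lemma~\ref{local}. Each of them is a projective morphism.

(b) The extraction exists by Lemma~\ref{local}. It is projective, and terminal by (T1). It is $\Q$-factorial because $X$ is, and because its only exceptional divisor is $\Q$-Cartier.

In a family, the action of a finite group is locally a product, by linearization. So the extractions can be performed on the whole family.
\end{proof}

\begin{prop}\label{top}
Let $Y$ be $\Yo$ or a projective terminalization of $X$. Then $Y_{\mathrm{reg}}$ is simply connected if and only if $\theta$ is valid, and
\[
b_2(Y)=22-s_2-2s_3-3s_4-5s_6+r .
\]
\end{prop}
\begin{proof}
Any two terminalizations are isomorphic in codimension one. So $Y$ has $r$ exceptional divisors, and we may compute $\pi_1(Y_{\mathrm{reg}})$ on $\Yo$.

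Remove the special points from $S^2$ and blow up the fixed surfaces. The resulting manifold $U$ is simply connected, and $U/\Gamma$ is an open subset of $\Yo_{\mathrm{reg}}$ whose complement has codimension at least two. By \cite{Ar}, $\pi_1(U/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with a fixed point on $U$. These are the reflections and the identity.

Resolving a variety with rational $\Q$-factorial singularities raises $b_2$ by the number of exceptional divisors \cite[12.1.6]{KM}. Applied to $X$ and $Y$, this gives $b_2(Y)=b_2(X)+r$. Finally $H^2(X,\Q)=H^2(S^2,\Q)^\Gamma\simeq H^2(S,\Q)^G$, and (K2) applies.
\end{proof}

\subsection{The number of singular points}
For a type $T$ with subscript $k$, let $\nu(T)$ be the number of subgroups of $\Gamma$ of that type. Put
\[
\mu(T)=\frac{kf_k\,\nu(T)}{|G|},\qquad n_k=\mu(N_k),\qquad z=\mu(Z_2),\qquad t_k=\sum_{i=1}^r s_k(G^{\sigma_i}).
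\]
Here $kf_k=16,18,16,12$ for $k=2,3,4,6$.

\begin{prop}\label{count}
Suppose that $\Gamma$ has no subgroup of type $Z_6$. Then the singularities of $\Yo$ are given by $a_8=\mu(Z_4)$, $\by_k=\mu(B_k)$ and
\begin{align*}
a_2&=4s_2+s_4+s_6-\tfrac14t_2+2t_4+\tfrac12(n_4+3n_6-w),\\
a_3&=3s_3+s_6+\tfrac32t_3+2t_6-\tfrac12(n_3-n_6),\\
a_4&=2s_4+w-\tfrac14t_4-\tfrac12(n_4+\by_4+a_8),\\
a_6&=s_6-\tfrac14t_6-\tfrac12(n_6+\by_6),
\end{align*}
where $w=z-\frac14t_4-\by_4-\by_6$.
\end{prop}
\begin{proof}
Let $u(T)$ be the number of $\Gamma$-orbits of special points with stabilizer of type $T$. Let $u(C_k)$ be the number of those with $\Gamma_p=G_p\simeq C_k$.

\emph{Points and subgroups.} By Lemma~\ref{fix} there are $f_k\nu(T)$ pairs $(p,H)$ with $H\subset\Gamma_p$ of type $T$. The orbit of such a point $p$ has $|G|/|G_p|$ elements. Therefore
\[
\mu(T)=\sum_{[p]}\frac{k}{|G_p|}\,\#\{H\subset\Gamma_p\text{ of type }T\},
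\]
where $[p]$ runs over the orbits of special points. For $k=4,6$ this says $u(T)=\mu(T)$. A group of type $N_6$ has two subgroups of type $N_3$. Groups of type $M_4,B_4,B_6$ have $1,2,3$ subgroups of type $Z_2$. No other type properly contains $N_3$ or $Z_2$, so
\[
n_3=u(N_3)+u(N_6),\qquad z=u(Z_2)+\tfrac12u(M_4)+u(B_4)+u(B_6).
\]

\emph{Points and reflections.} By Lemma~\ref{fix}, the orbits of pairs $(p,\sigma)$, with $\sigma$ a reflection fixing $p$, are the points of $\bigsqcup_iS/G^{\sigma_i}$. The stabilizer of such a point in $G^\sigma$ is the centralizer of $\sigma$ in $G_p$. It has order $k$ for $M_k$, order $1$ for $N_3$, and order $2$ for the other $N_k$. The group $\Gamma_p$ has one class of reflections for $k=3$ and two for $k$ even. Hence
\[
t_2=2\bigl(u(N_2)+u(N_4)+u(N_6)\bigr),\quad t_3=u(M_3),\quad t_4=2u(M_4),\quad t_6=2u(M_6).
\]
We now know every $u(T)$. In particular $u(Z_2)=w$.

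\emph{Orbits of $G$.} Let $e_k$ be the number of $G$-orbits in $S^2$ with stabilizer $C_k$. The $G$-orbits lying over the orbit of $x\in S$ correspond to the orbits of $\theta(G_x)$ on $S$. So $e_k=\sum_ms_m(G)s_k(C_m)$, that is,
\[
e_2=8s_2+2s_4+2s_6,\qquad e_3=6s_3+2s_6,\qquad e_4=4s_4,\qquad e_6=2s_6 .
\]
A $\Gamma$-orbit splits into two $G$-orbits if its stabilizer lies in $G$, and is a single $G$-orbit otherwise. Thus $2u(C_k)=e_k-\sum u(T)$, the sum running over the types with subscript $k$.

By Lemma~\ref{local} and the discussion preceding it,
\begin{align*}
a_2&=u(C_2)+4u(M_4)+u(N_6),&a_4&=u(C_4)+u(Z_2),\\
a_3&=u(C_3)+2u(M_3)+4u(M_6),&a_6&=u(C_6).
\end{align*}
Substituting gives the formulas.
\end{proof}

\section{The valid involutions}\label{valid}
\subsection{Equivalence of involutions}
By (K3) we may fix one action of each admissible group. We modify $\theta$ in two ways.

The first is a \emph{change of reflection}: we replace $\theta$ by conjugation with another reflection $\sigma\in\Gamma$. The map \eqref{coord} for $\tau=\sigma$ identifies the two quotients $X$. Conjugating $\theta$ by an inner automorphism is a special case.

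The second is conjugation by a \emph{realizable} $\alpha\in\Aut(G)$, meaning that the action twisted by $\alpha$ is a deformation of the given one. We call two involutions \emph{equivalent} if they are linked by these operations. The second operation is needed for five groups only.

\begin{lem}\label{real}
For a suitable action of $G=V\rtimes K$, the following $K$-linear automorphisms of $V$ extend to realizable automorphisms of $G$:
\begin{itemize}
\item[(a)] all of them, for $\Ay_{3,3}=\F_3^2\rtimes\{\pm1\}$ and for $C_4^2\rtimes C_3$;
\item[(b)] $\GL_2(\F_2)$ for $C_2^2\wr C_2=\F_2[C_2]^2\rtimes C_2$, and $\GL_2(\F_4)$ for $C_2^2\rtimes\Ay_4=\F_4^2\rtimes\F_4^\times$;
\item[(c)] one of order $3$, for $C_2^4\rtimes\Sy_3=M_2(\F_2)\rtimes\GL_2(\F_2)$.
\end{itemize}
In \textup{(b)} and \textup{(c)} the extension is the identity on $K$.
\end{lem}
\begin{proof}
(a) By (K2), the invariant lattices of $V$ and $G$ have the same rank, so they are the same lattice $L$. By the Torelli theorem, the isometries of $H^2(S,\Z)$ fixing $L$ pointwise form a finite group $\widehat G$ of symplectic automorphisms. Given a $K$-linear $\alpha\in\Aut(V)$, the abelian case of (K3) gives an isometry $\varphi$ with $\varphi v\varphi^{-1}=\alpha(v)$ for all $v\in V$. It preserves $L$. For $g\in G$, the element $g^{-1}\varphi g\varphi^{-1}$ lies in $\widehat G$ and centralizes $V$, so it lies in $V$ by (K1). Thus $\varphi$ normalizes $G$, and the induced automorphism is realizable by (K3).

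(b) Let $\zeta=\xi_4$ or $\xi_6$, let $T=(\C/\Z[\zeta])^2$, and let $\widetilde K=\langle\diag(\zeta,\bar\zeta)\rangle$. Then $G=T[2]\rtimes\widetilde K/\pm1$ acts on the Kummer surface $\Km(T)$. The centralizer of $\widetilde K$ in $\GL(H_1(T,\Z))$ is $\GL_2(\Z[\zeta])$, and its reduction modulo $2$ contains the stated groups. The centralizer in $\GL(H_1(T,\mathbb R))$ is the connected group $\GL_2(\C)$. Transporting the complex structure of $T$ along a path from $1$ to $\alpha$ in this group deforms the action into its twist by $\alpha$.

(c) Take $\zeta=\xi_6$ and adjoin $(x,y)\mapsto(y,-x)$ to $\widetilde K$. Then $\widetilde K/\pm1=\Sy_3$. Its elements of order $3$ fix no non-zero vector of $T[2]$, so $T[2]$ is the sum of two standard modules. The scalar $\xi_3$ is an automorphism of $T$ commuting with $\widetilde K$, and it has order $3$ on $T[2]$.
\end{proof}

\subsection{The classification}
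\begin{prop}\label{class}
Each of the groups $\Ay_{3,3}$, $C_2\times\D_4$, $C_2^2\wr C_2$ and $C_2^4\rtimes\Sy_3$ has two classes of valid involutions: that of $\id$ and one other, denoted $\theta_1$. Every other admissible group has exactly one class.
\end{prop}
\begin{proof}
A valid $\theta$ acts by inversion on $G/[G,G]$, so it preserves every subgroup containing $[G,G]$. This settles the abelian groups. Note also that $\theta$ is equivalent to $\id$ exactly when $\Gamma$ has a central reflection. The $23$ non-abelian groups fall into four families.

\medskip\noindent\emph{1. The groups $\D_4$, $C_2^2\rtimes C_4$, $C_2^3\rtimes C_4$.}
These are $R\rtimes\langle a\rangle$, where $R=\F_2[t]/(1+t)^n$, the element $a$ acts by $t$, and $(n,\operatorname{ord}a)=(2,2),(2,4),(3,4)$. Let $b\in G$ be the element $1\in R$. We have $[G,G]=(1+t)R$, and all elements of $a[G,G]$ are conjugate to $a$. The units of $R$ are the powers of $t$, so all elements of $R\smallsetminus[G,G]$ are conjugate to $b$ under $\langle a\rangle$.

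By the Burnside basis theorem, a valid $\theta$ inverts a generating pair $(x,y)$. We may swap or invert $x$ and $y$. We may also pass to $(x,x^{-1}y)$, which is inverted by the reflection $s_0x$. Euclid's algorithm in $G/R$ then leads to $x\in aR$ and $y\in R$. As $G/[G,G]$ is not cyclic, $y\notin[G,G]$. Replacing $x$ by $xy$ if necessary, we get $x\in a[G,G]$. After conjugation, $(x,y)=(a,b)$. So there is one class, given by $a\mapsto a^{-1}$ and $t\mapsto t^{-1}$. For $\D_4$ it is the identity.

\medskip\noindent\emph{2. The groups $C_2\times\D_4$, $C_2^2\wr C_2$.}
These are $V\rtimes\langle a\rangle$, where $a^2=1$ and $V=\F_2[C_2]\oplus\F_2$ or $\F_2[C_2]^2$. The subgroup $[G,G]=(1+a)V$ is central. Put $\overline V=V/[G,G]\simeq\F_2^2$ and $\delta=1+a:\overline V\to[G,G]$.

A valid $\theta$ is trivial on $G/[G,G]$, hence also on $[G,G]$. So $\theta(v)=v+\lambda(v)$ and $\theta(a)=ac$, with $\lambda:\overline V\to[G,G]$ linear and $c\in[G,G]$. Every such pair $(\lambda,c)$ defines an involution. It inverts $v$ if and only if $\lambda(v)=0$, and it inverts $av$ if and only if $(\lambda+\delta)(v)=c$. It is therefore valid exactly when
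\[
c\in\operatorname{im}(\lambda+\delta)\qquad\text{and}\qquad\ker\lambda+\ker(\lambda+\delta)=\overline V .
\]
In that case $c=\delta(v)$ for some $v\in\ker\lambda$, and changing $s_0$ to $s_0v$ makes $c$ trivial. Changing $s_0$ to $s_0a$ then exchanges $\lambda$ and $\lambda+\delta$.

If $\lambda=0$ or $\lambda=\delta$, we obtain $\id$. Otherwise the two kernels are distinct lines, different from $\ker\delta$, and any two such lines determine a unique $\lambda$. For $C_2\times\D_4$, the kernel of $\delta$ is a line, so there is only one unordered pair. For $C_2^2\wr C_2$, the three pairs are equivalent by Lemma~\ref{real}(b).

\medskip\noindent\emph{3. The twelve groups with trivial centre.}
These are the groups $V\rtimes K$ below, with $K\subset\Aut(V)$. We write $\omega$ for a root of $x^2+x+1$.
\[
\begin{array}[t]{c|c|c}
G&V&K\\\hline
\Sy_3,\ \Sy_3^2&\F_3,\ \F_3\times\F_3&V^\times\\
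\Ay_4,\ \Ay_4^2&\F_4,\ \F_4\times\F_4&V^\times\\
C_3^2\rtimes C_4&\F_9&\{u:u^4=1\}\\
C_2^4\rtimes C_6&\F_4[C_2]&\F_4^\times\times C_2\\
C_4^2\rtimes C_3&\Z[\omega]/4&\langle\omega\rangle
\end{array}
\qquad
\begin{array}[t]{c|c|c}
G&V&K\\\hline
\Ay_{3,3}&\F_3^2&\pm1\\
C_2^2\rtimes\Ay_4&\F_4^2&\F_4^\times\\
\Sy_4&\F_2^2&\GL_2(\F_2)\\
\Sy_3\wr C_2&\F_3^2&\D_4\\
C_2^4\rtimes\Sy_3&M_2(\F_2)&\GL_2(\F_2)
\end{array}
\]
The subgroup $V$ is characteristic, being the last non-trivial term of the derived series. In each case $K$ has a normal subgroup of order prime to $|V|$ that fixes no non-zero vector. Hence $H^1(K,V)=0$, and all complements of $V$ are conjugate under $V$. Choose $v\in V$ such that $vs_0$ normalizes $K$. Its square lies in $V$ and normalizes $K$, so it lies in $V^K=0$.

After this change of reflection, $\theta$ is given by an involution of $V$ normalizing $K$. Since $[V,K]=V$, it is valid if and only if it is valid on $K$. We may still replace it by $k\theta$ whenever $k\in K$ and $(k\theta)^2=1$.

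In the left table, $V$ is a ring spanned by $K$, with an involution $v\mapsto\bar v$ inverting $K$. Thus $\theta(v)=u\bar v$, where $u=\theta(1)$ satisfies $u\bar u=1$. In the first four lines this equation forces $u\in K$, so we may take $u=1$. In the last line it gives $u\in\pm K$. The unit $\alpha=1+2\omega$ satisfies $\bar\alpha=-\alpha$, so conjugation by $\alpha$ exchanges the two signs, and Lemma~\ref{real}(a) applies.

For $\Ay_{3,3}$, either $\theta=\pm1$, which gives $\id$, or $\theta$ is conjugate to $\diag(1,-1)$. For $C_2^2\rtimes\Ay_4$, the involution $\theta$ is semilinear, so it is conjugate under $\GL_2(\F_4)$ to the Frobenius map, by Hilbert's Theorem 90. Both conjugations are allowed by Lemma~\ref{real}.

For the last three groups, $K$ is $\Sy_3$ or $\D_4$. These two were settled using only changes of reflection, so we may assume that $\theta$ centralizes $K$. For $\Sy_4$ and $\Sy_3\wr C_2$ it is then a scalar. It lies in $K$, and we obtain $\id$. For $C_2^4\rtimes\Sy_3$ it is the identity or right multiplication by one of the three involutions of $\GL_2(\F_2)$. These three are equivalent by Lemma~\ref{real}(c).

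\medskip\noindent\emph{4. The six remaining groups.}
These are $A\times G_1$, with $A$ abelian and $G_1=\Sy_3$, $\Ay_4$ or $\Sy_4$; they include $\D_6=C_2\times\Sy_3$. A valid $\theta$ preserves $A=Z(G)$ and $G_1\supset[G,G]$. So it is the product of the inversion of $A$ and a valid involution of $G_1$. The latter is unique up to change of reflection.
\end{proof}

\section{Examples in dimension 4}\label{ex}
Proposition~\ref{class} leaves $38$ pairs $(G,\theta)$. Five of them give nothing new.

\subsection{Five coincidences}
\begin{lem}\label{kummer}
Take $\theta=\id$. For each of the following pairs of groups, there are actions on projective K3 surfaces whose quotients $X$ are birational:
\[
(C_2^4,1),\quad(C_2^2\wr C_2,\,C_2),\quad(C_2^4\rtimes\Sy_3,\,\Sy_3),\quad(C_2^3,\,C_2),\quad(C_2\times\D_4,\,C_2^2).
\]
\end{lem}
\begin{proof}
Let $T=\C^2/\Lambda$ be an abelian surface. Let $\widetilde K\subset\mathrm{SL}_2(\C)$ be a finite group containing $-1$ and preserving lattices $\Lambda\subset\Lambda'\subset\frac12\Lambda$. The group $(\Lambda'/\Lambda)\rtimes\widetilde K/\pm1$ acts on $\Km(T)$. The associated $X$ is birational to the quotient of $\C^2\times\C^2$ by the group generated by the signed permutations of the two factors, the diagonal action of $\widetilde K$, and the translations in
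\[
L(\Lambda,\Lambda')=\{(x,y):y\in\Lambda',\ x-y\in\Lambda\}.
\]
The map $(x,y)\mapsto\frac12(x+y,x-y)$ normalizes the signed permutations and commutes with $\widetilde K$. It carries $L(\Lambda,\Lambda')$ onto $L(\Lambda',\frac12\Lambda)$. So $X$ is birational to the quotient attached to $(\frac12\Lambda/\Lambda')\rtimes\widetilde K/\pm1$ acting on $\Km(\C^2/\Lambda')$.

Let $\widetilde K$ be $\{\pm1\}$, or the group of order $4$ or $12$ from the proof of Lemma~\ref{real}. Taking $\Lambda'=\frac12\Lambda$ gives the first three pairs. For $|\widetilde K|=2,4$, taking an invariant $\Lambda'$ of index two in $\frac12\Lambda$ gives the last two.
\end{proof}

\subsection{The group-theoretic data}
\begin{table}[!ht]
\centering\footnotesize
\setlength{\arraycolsep}{4pt}
$\begin{array}{|c|l|c|l|c|c|c|l|}\hline
&G&s_2,s_3,s_4,s_6&G^{\sigma_1},\dots,G^{\sigma_r}&t_2,t_3,t_4,t_6&n_3,n_4,n_6&z&\text{other}\\\hline
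\text{A}&C_2&8,0,0,0&2\cdot C_2&16,0,0,0&0,0,0&0&\\
&C_3&0,6,0,0&1&0,0,0,0&6,0,0&0&\\
&C_2^2&12,0,0,0&4\cdot C_2^2&48,0,0,0&0,0,0&0&\\
&C_4&2,0,4,0&2\cdot C_2&16,0,0,0&0,4,0&0&\\
&C_6&2,2,0,2&2\cdot C_2&16,0,0,0&6,0,2&0&\\
&C_2\times C_4&4,0,4,0&4\cdot C_2^2&48,0,0,0&0,8,0&0&\\
&C_3^2&0,8,0,0&1&0,0,0,0&24,0,0&0&\\
&C_2\times C_6&3,0,0,3&4\cdot C_2^2&48,0,0,0&6,0,6&0&\\
&C_4^2&0,0,6,0&4\cdot C_2^2&48,0,0,0&0,24,0&0&\\\hline
\text{B}&\Sy_3&8,3,0,0&G,\ C_2&16,3,0,0&3,0,0&0&\\
&\D_4&9,0,2,0&2\cdot G,\ 2\cdot C_2^2&42,0,4,0&0,2,0&2&\\
&\D_6&9,1,0,1&2\cdot G,\ 2\cdot C_2^2&42,2,0,2&3,0,1&0&\\
&\Sy_4&5,3,2,0&G,\ \D_4,\ C_2^2&26,3,4,0&3,2,0&2&\\
&C_2\times\Sy_4&5,1,2,1&2\cdot G,\ 2\cdot(C_2\times\D_4),\ 2\cdot C_2^3&58,2,8,2&3,4,1&2&\\
&\Ay_{3,3},\ \id&8,4,0,0&G,\ C_2&16,4,0,0&12,0,0&0&\\
&\Sy_3^2&6,1,0,2&G,\ 2\cdot\D_6,\ C_2^2&36,3,0,4&7,0,2&0&\\
&\Sy_3\wr C_2&3,0,2,2&G,\ 2\cdot\D_6,\ \D_4&30,2,4,4&4,2,2&2&\\\hline
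\text{C}&C_3^2\rtimes C_4&2,2,4,0&2\cdot\Sy_3&16,6,0,0&2,4,0&0&\\
&\Ay_{3,3},\ \theta_1&8,4,0,0&2\cdot\Sy_3&16,6,0,0&2,0,0&0&\\
&C_3\times\Sy_3&2,3,0,2&\Sy_3,\ C_2&16,3,0,0&13,0,2&0&\\\hline
\text{D}&\Ay_4&4,6,0,0&C_2&8,0,0,0&6,0,0&4&\\
&C_2\times\Ay_4&4,2,0,2&2\cdot C_2^2&24,0,0,0&6,0,2&4&\\
&C_2^2\times\Ay_4&4,0,0,3&4\cdot C_2^3&56,0,0,0&6,0,6&4&\\
&C_3\times\Ay_4&1,6,0,1&C_2&8,0,0,0&21,0,1&4&\by_6=1\\
&\Ay_4^2&1,4,0,2&C_2^2&12,0,0,0&18,0,2&6&\by_6=2\\\hline
\text{E}&C_2^2\rtimes\Ay_4&5,6,0,0&C_2^2&12,0,0,0&6,0,0&6&\\
&C_4^2\rtimes C_3&0,6,2,0&C_4&2,0,4,0&6,1,0&2&\by_4=1,\ a_8=2\\\hline
\text{F}&C_2^2\rtimes C_4&5,0,4,0&4\cdot C_2^3,\ C_2^2&68,0,0,0&0,8,0&2&\\
&C_2^2\wr C_2,\ \theta_1&8,0,3,0&4\cdot(C_2\times\D_4),\ 2\cdot C_2^3&68,0,8,0&0,6,0&4&\\\hline
\text{G}&C_2\times\D_4,\ \theta_1&10,0,2,0&4\cdot\D_4&36,0,8,0&0,2,0&4&\by_4=2\\
&C_2^3\rtimes C_4&3,0,5,0&2\cdot\D_4,\ 2\cdot C_2^3&46,0,4,0&0,9,0&4&\by_4=1\\
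&C_2^4\rtimes\Sy_3,\ \theta_1&3,3,3,0&\Sy_4,\ \D_4&14,3,4,0&3,1,0&4&\by_4=1\\
&C_2^4\rtimes C_6&2,2,1,2&2\cdot\D_4&18,0,4,0&6,1,2&6&\by_4=1\\\hline
\end{array}$
\caption{The input of Propositions~\ref{top} and~\ref{count}. The entry $j\cdot H$ stands for $j$ classes of reflections with $G^\sigma\simeq H$.}\label{data}
\end{table}

\begin{lem}\label{tab}
In the remaining $33$ cases, $\Gamma$ has no subgroup of type $Z_6$, and its data are those of Table~\ref{data}.
\end{lem}
\begin{proof}
By Proposition~\ref{class} we may compute in any group $\Gamma$ generated by reflections whose even part is $G$. For the class $\theta_1$, it must have no central reflection. Centralizers are always taken in $G$, and the column $t$ follows from them by (K2).

Write $\nu=(\nu(N_3),\nu(N_4),\nu(N_6))$. Let $m$ be the number of odd elements of order $4$, so that $z=8m/|G|$. For $k\geq3$, exactly $k\,\nu(N_k)$ unordered pairs of reflections have a product of order $k$.

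\medskip\noindent\emph{A. Abelian groups.}
Every odd element is a reflection inverting $G$. There are $|G/2G|$ classes, each with centralizer $G[2]$, and only the types $N_k$ occur. A cyclic subgroup of order $k$ lies in $|G|/k$ subgroups of type $N_k$. So $n_k$ is $f_k$ times the number of cyclic subgroups of order $k$.

\medskip\noindent\emph{B. The case $\theta=\id$.}
Here $\Gamma=G\times\langle s_0\rangle$. The reflections are the elements $gs_0$ with $g^2=1$, and their centralizers are those of $g$. Projection to $G$ identifies the subgroups of type $N_k$ ($k\geq3$), $Z_k$ and $B_k$ with the dihedral, cyclic and binary dihedral subgroups of order $2k$ in $G$.

In these eight groups, the Sylow $2$-subgroups embed in $C_2\times\D_4$, and no element of order $4$ normalizes a subgroup of order $3$. So $Z_4,Z_6,B_4,B_6$ do not occur, and $m$ is the number of elements of order $4$ in $G$. For $\Sy_3,\D_4,\D_6,\Sy_4,C_2\times\Sy_4$ the numbers of dihedral subgroups are
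\[
\nu=(1,0,0),\ (0,1,0),\ (2,0,1),\ (4,3,0),\ (8,12,4).
\]
For the other three groups, let $\Sy_3\wr C_2=\F_3^2\rtimes\D_4$ act on the affine plane $\F_3^2$. Its involutions are the symmetries in the $9$ points and in the $12$ lines. A subgroup $\Sy_3$ is generated by the symmetries in three collinear points or in three parallel lines. The subgroups $\D_4$ and $\D_6$ are the stabilizers of the points and of the lines. So $\nu=(16,9,12)$. The subgroup $\Sy_3^2$ contains the line symmetries of two directions, and $\Ay_{3,3}$ contains none. They have $\nu=(14,0,6)$ and $(12,0,0)$.

\medskip\noindent\emph{C. Three more groups of the same plane.}
For $C_3^2\rtimes C_4$ we have $\Gamma=\Sy_3\wr C_2$. The reflections are the $12$ line symmetries, so $\nu=(4,9,0)$. In the other two cases $\Gamma=\Sy_3^2$. For $\Ay_{3,3}$ the reflections are its $6$ line symmetries, so $\nu=(2,0,0)$. For $C_3\times\Sy_3$ they are the $9$ point symmetries and the $3$ line symmetries of one direction, so $\nu=(13,0,3)$.

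An odd line symmetry has centralizer $\Sy_3$, and an odd point symmetry has centralizer $C_2$. All odd elements have order $2$ or $6$, so no $Z_k$ or $B_k$ occurs.

\medskip\noindent\emph{D. The groups $G_1\times\Ay_4$.}
An odd element is a pair consisting of an odd element for $G_1$ and an odd permutation in $\Sy_4$. It has order $2$ or $4$, and no even element has order $4$. Classes and centralizers of reflections are products of those of the two factors.

The six transpositions of $\Sy_4$ form one class, with centralizer $C_2$. The products of one of them with all six have orders $1,2,3,3,3,3$. Taking least common multiples gives the following counts, where a $k$-partner of a reflection $\sigma$ is a reflection $\sigma'$ with $\sigma\sigma'$ of order $k$.
\[
\begin{array}{c|c|c|c|c|c}
G_1&\text{reflections}&3\text{-partners}&6\text{-partners}&\nu&m\\\hline
C_2^j,\ q=2^j&6q&4&4(q-1)&(4q,0,2q(q-1))&6q\\
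C_3&18&14&2&(42,0,3)&18\\
\Ay_4&36&24&8&(144,0,24)&108
\end{array}
\]
There are $6\nu(B_6)$ pairs formed by a subgroup of order $3$ and an odd element of order $4$ inverting it. In $\Sy_4$, a $4$-cycle inverts no subgroup of order $3$ and a transposition inverts two. So the three lines have $0$, $18$ and $72\cdot2$ such pairs, and $\nu(B_6)=0,3,24$.

\medskip\noindent\emph{E. The groups $V\rtimes C_3$ with $|V|=16$.}
Here $\Gamma=V\rtimes\Sy_3$. The normalizers of the subgroups of order $3$ are the $16$ conjugates of $\Sy_3$. So $\nu(N_3)=16$, and no type with $k=6$ occurs.

Each odd element lies in exactly one of the three Sylow $2$-subgroups. These are wreath products $A\wr C_2$, with $A=V^\theta=C_2^2$ or $C_4$, in which $((x,y)s_0)^2=(x+y,x+y)$. Hence the reflections form one class, with centralizer $A$. For $A=C_2^2$ we get $m=36$, and no even element has order $4$.

For $A=C_4$, a Sylow subgroup has four odd elements of order $4$ and eight of order $8$. The even elements inverted by an odd one form the antidiagonal $C_4$. It lies in one subgroup of type $N_4$ (where $x+y=0$) and in one of type $B_4$ (where $x+y=2$). So $m=12$, $\nu(Z_4)=6$ and $\nu(N_4)=\nu(B_4)=3$.

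\medskip\noindent\emph{F. Two $2$-groups.}
For $C_2^2\rtimes C_4=R\rtimes\langle a\rangle$, the subgroup $R\times\langle a^2,s_0\rangle$ is elementary abelian of index two. This excludes $Z_4$ and $B_4$. Its eight odd elements form four classes, with centralizer $C_2^3$. The other odd elements $vs_0a^{\pm1}$ have square $(1+t)v$. Four of them have order $4$, and four form a class of reflections with centralizer $C_2^2$. A product of two reflections has order $4$ exactly when one is among the first eight and the other among the last four. So $m=4$ and $\nu(N_4)=32/4=8$.

For $C_2^2\wr C_2$ take $\Gamma=\F_2^4\rtimes\langle(12),(34)\rangle\simeq\D_4\times\D_4$, graded by the sign of the permutation. It has exponent $4$ and no quaternion subgroup. The reflections over $(12)$ are the elements $v(12)$ with $v_1=v_2$. They form three classes according to the weight of $(v_3,v_4)$, with centralizers $C_2\times\D_4$, $C_2^3$, $C_2\times\D_4$. The same holds over $(34)$. The product $v(12)\cdot v'(34)$ has order $4$ unless $v_3=v_4$ and $v'_1=v'_2$. So $m=16$ and $\nu(N_4)=48/4=12$.

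\medskip\noindent\emph{G. The last four groups.}
Let $J=\{1,a,b,ab\}$ be a Klein group, let $V=\F_2[J]$, and let $V_0\subset V$ be the space of vectors of even weight. Put $P=V\rtimes J$ and $P_0=V_0\rtimes J$. We declare $a$ and $V_0$ even, and $b$ odd.

For $1\neq j\in J$ we have $(vj)^2=v+jv$, so $P$ has exponent $4$. The coset $Vj$ contains four involutions, which lie in $P_0$ and are conjugate under $V$. Its other twelve elements have order $4$, and four of them lie in $P_0$. For $j=b,ab$, the even centralizer of $j$ is $V^j\rtimes\langle a\rangle\simeq\D_4$. The $16$ products of an involution over $b$ and one over $ab$ run twice through $V_0a$. Eight of them have order $4$, so $P_0$ has two subgroups of type $N_4$.

A quaternion subgroup of $P$ maps onto $J$, so its centre is generated by the invariant vector $(1,1,1,1)$. The formula for squares then puts it inside $P_0$. The group $P_0$ is extraspecial of order $32$ with twelve elements of order $4$. It is thus the central product of two quaternion groups, and contains no others. These are the two subgroups of type $B_4$.
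\begin{itemize}
\item For $C_2\times\D_4=V_0\rtimes\langle a\rangle$ take $\Gamma=P_0$. Its eight reflections generate it and form four classes. We have $m=8$ and $\nu(N_4)=\nu(B_4)=2$.

\item For $C_2^3\rtimes C_4$ take $\Gamma=P$, with $V\smallsetminus V_0$ odd. If $e$ is a basis vector, the even part is $(V^a\times\langle a\rangle)\rtimes\langle eb\rangle$, with faithful action, as required. The set $V\smallsetminus V_0$ adds eight reflections, in two classes with centralizer $V_0$. Their $64$ products with the previous eight reflections all have order $4$. So $m=16$, $\nu(N_4)=72/4=18$ and $\nu(B_4)=2$.

\item For $C_2^4\rtimes\Sy_3$ and $C_2^4\rtimes C_6$ take $\Gamma=\F_4[C_2]\rtimes W$, where $W=\langle\omega,\phi\rangle\times\langle\iota\rangle$, $\phi$ is the Frobenius map and $\iota$ generates $C_2$. The even part of $W$ is $\langle\omega,\phi\rangle$ in the first case and $\langle\omega,\iota\rangle$ in the second.

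The three Sylow $2$-subgroups are copies of $P$, with $J=\langle\phi,\iota\rangle$ and $V$ even. A subgroup of type $N_4$ or $B_4$ maps onto a Klein subgroup of $W$, so it lies in exactly one of them. Hence $\nu(N_4)=\nu(B_4)=6$.

The group $W$ has $4$, respectively $6$, odd involutions, forming two classes. So $r=2$ and $m=48$, respectively $72$. The centralizers are $\D_4$, except for $G^\iota=\Sy_4$ in the first case. The normalizers of the subgroups of order $3$ are the $16$ conjugates of $W$. This excludes $Z_6$ and $B_6$, and gives $\nu=(16,6,0)$, respectively $(32,6,16)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The criterion for simple connectedness is in Proposition~\ref{top}. Let $\theta$ be valid, and let $G^{(2)}\supset[G,G]$ be the subgroup of $G$ generated by the squares.

Every reflection $\sigma$ inverts $G/[G,G]$. So for $h\in G$, the product $\sigma\cdot h\sigma h^{-1}$ is congruent to $h^{-2}$ and lies in $G^{(2)}$. Outside the three starred cases, the descriptions in Section~\ref{valid} show that $G^{(2)}$ is elementary abelian, or one of $\Ay_4$, $\Ay_{3,3}$, $C_2^2\rtimes\Ay_4$. None of these has an element of order $4$ or $6$, so $\Gamma$ is separated. In the starred cases $r=1$, by Table~\ref{data}.

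Proposition~\ref{global} therefore applies in every case. Together with (K3) and (T2), it shows that the deformation class of $Y$ depends only on $G$ and on the equivalence class of $\theta$. Proposition~\ref{class} gives $38$ possibilities. By Lemma~\ref{kummer} and (T2), one of them gives $S^{[2]}$ and four repeat other cases. The remaining $33$ are the rows of Table~\ref{result}.

Substituting Table~\ref{data} into Propositions~\ref{top} and~\ref{count} gives $b_2$ and the singularities of $\Yo$. For example, in the row $(\dagger)$ we have $w=4-2-2=0$, and
\[
b_2=22-10-6+4=10,\qquad a_2=40+2-9+16+1=50,\qquad a_4=4+0-2-2=0 .
\]
In the unstarred rows $\Yo$ can be chosen projective, so $Y$ has the same singularities by (T2). This proves (i).

In the starred rows $n_4+n_6>0$. By Proposition~\ref{global}(b) and (T2), every K\"ahler terminalization then has a point $\mathcal Y(4)$ or $\mathcal Y(6)$. So $Y$ is not an orbifold and $\Yo$ is not K\"ahler. This proves (ii).\qed

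\begin{rmk}\label{true}
The proof also gives the singularities of $Y$ in the starred rows. For $C_4^2\rtimes C_3$, add one point $\mathcal Y(4)$ to the list. For $C_3\times\Ay_4$ and $\Ay_4^2$, replace one, respectively two, of the points of type $a_2$ by $\mathcal Y(6)$.
\end{rmk}

\begin{rmk}
The $30$ unstarred rows carry $27$ different sets of invariants. Deformations of these varieties are locally trivial \cite{Na3,BL}, so they give at least $27$ deformation classes of singular irreducible symplectic orbifolds. As in \cite{Me}, we leave open whether the three pairs of rows with equal invariants are deformation equivalent.
\end{rmk}

\end{document}
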